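# A short proof of the Han–Zhang theorem on empirical Bayes with correlated Gaussian noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han and Zhang proved that the nonparametric maximum likelihood estimator, computed as if correlated Gaussian data were independent, converges at nearly the parametric rate in an effective sample size. We give a short, self-contained proof. A single union bound yields one inequality with a free parameter $s$. Taking $s=1/2$ gives the Hellinger rate, and taking $s$ small gives the local maximal inequality. The deepest tool used is Itô's formula. The proof also removes two hypotheses from the Hellinger bound and makes its logarithmic factor explicit. We correct one quantifier in the Wasserstein bound.

## 1. The theorem and what is new

### Setting

We observe $U=\beta+\xi\in\mathbb R^n$. The $\beta_j$ are i.i.d. with law $G_0$, and $\xi\sim N(0,\Sigma)$ is independent of $\beta$. Throughout, $\sigma_j^2=\Sigma_{jj}\in[1/M,M]$ for some $M>1$. Let $\kappa\in[1,n]$ be the largest eigenvalue of the correlation matrix of $\xi$, and put $n_*=n/\kappa$. Thus

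$$v^\top\Sigma v\le\kappa\sum_j\sigma_j^2v_j^2\qquad(v\in\mathbb R^n).\tag{1}$$

A *prior* is any probability measure $G$ on $\mathbb R$. Write $\varphi_{G;\sigma}$ for the density of $G*N(0,\sigma^2)$, and $d_H^2(f,g)=\frac12\int(\sqrt f-\sqrt g)^2$. Put

$$\ell_{G,j}=\log\frac{\varphi_{G;\sigma_j}}{\varphi_{G_0;\sigma_j}},\qquad S(G)=\sum_j\ell_{G,j}(U_j),$$

$$h_j(G)=d_H(\varphi_{G;\sigma_j},\varphi_{G_0;\sigma_j}),\qquad h(G)^2=\frac1n\sum_jh_j(G)^2.$$

Since $U_j$ has density $\varphi_{G_0;\sigma_j}$,

$$\mathbb Ee^{\ell_{G,j}(U_j)/2}=1-h_j(G)^2,\qquad \mathbb E\big(e^{\ell_{G,j}(U_j)/2}-1\big)^2=2h_j(G)^2.\tag{2}$$

A *$\delta$-near maximizer* is a prior $\hat G$ with $S(\hat G)\ge\sup_GS(G)-n\delta$. In particular, $S(\hat G)\ge-n\delta$.

The class $\mathscr G(M,\alpha)$ consists of the priors with $\int e^{|u/M|^\alpha}G(du)\le M$ if $0<\alpha<\infty$, and of those supported in $[-M,M]$ if $\alpha=\infty$. Let $L_m=\sqrt{\log m}+(\log m)^{1/\alpha}$, and let $W_p$ be the Wasserstein distance.

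**Theorem A** (Han and Zhang [HZ, Theorem 2.1]). *Let $G_0\in\mathscr G(M,\alpha)$ and $D>0$. There is $c_1=c_1(\alpha,M,D)>1$ such that, if $n_*\ge(\log n)^{c_1}$, the following hold with probability at least $1-c_1n^{-D}$.*

*(i) Let $r_n=c_1n_*^{-1/2}(\log n)^{c_1}$. For all $r\in[\min(1,r_n),1]$ and all $G$ supported in $[-c_1L_n,c_1L_n]$ with $h(G)\le r$,*
$$n^{-1/2}|S(G)-\mathbb ES(G)|\le\sqrt\kappa\,r(\log n)^{c_1}.$$

*(ii) Let $\hat G$ be a $\delta$-near maximizer supported in $[-c_0L_n,c_0L_n]$. If $\Delta:=(n_*^{-1/2}+\delta^{1/2})(\log n)^{c_2}\le1/2$, then*
$$d_H(\varphi_{\hat G;M},\varphi_{G_0;M})\le h(\hat G)\le\Delta.$$

*(iii) In the situation of (ii), for $p\ge1$,*
$$W_p(\hat G,G_0)\le c_3\log^{-1/2}(1/\Delta).$$

*The constants $c_2,c_3$ depend on $c_0,\alpha,M,D$ and, in (iii), on $p$.*

In [HZ], the exponent $c_2$ in (iii) is printed as independent of $p$. That version is false; Section 6 gives a counterexample. This is our only change to the theorem. (The arbitrary test class in their version of (i) only shrinks the set of priors considered.)

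### Previous work

For independent data, nearly parametric Hellinger rates are due to Ghosal and van der Vaart [GV] and Zhang [Z09], and to Jiang [J] for unequal variances. For compactly supported priors, [GGMT] allows an arbitrary optimization error, and [CW, HM] sharpen the logarithms.

For dependent data, Chen, Deb and Ignatiadis [CDI] proved consistency for compactly supported priors. A later version of their paper builds on [HZ] to treat approximately normal data. The preprint [Z26], as described in [HZ], gives second-moment bounds in a homoscedastic model. The only proof of the full theorem that I know is that of [HZ, Section 6 and Appendix B].

### The result proved here

We deduce Theorem A from the following statement.

**Theorem B.** *Let $G_0$ be any prior, $y>0$ and $B\ge\max(2,\sqrt{\log n_*})$. Put*
$$\varepsilon^2=\frac{B^4+y}{n_*},\qquad \tau=\sum_j\mathbb E\big[U_j^2;\,|U_j|>B\big].$$
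*There is $C=C(M)$ such that, with probability at least $1-e^{-y}-\tau$:*

*(a) every prior $G$ satisfies $\;h(G)^2\le-\dfrac{S(G)}{2n}+C\varepsilon^2$;*

*(b) every prior $G$ with $G([-B,B])\ge\frac12$ satisfies $\;|S(G)-\mathbb ES(G)|\le CB^2n\varepsilon\,(h(G)+\varepsilon)$.*

Part (a) needs no support condition on the estimator, which settles a point left open in [HZ, Remark 1(3)]. The condition $n_*\ge(\log n)^{c_1}$ is not needed either. Section 6 shows further that the Hellinger rate depends on $n$ only through $n_*$.

### Why the proof is simpler

For bounded Borel functions $f=(f_1,\dots,f_n)$ on $\mathbb R$, define

$$\Psi(f)=\sum_j\Big(f_j(U_j)-\log\mathbb Ee^{f_j(U_j)}\Big).$$

Han and Zhang center the log-likelihood by its mean. Its fluctuations then depend on $h(G)$, so they must localize. We bound $\Psi$ instead. Its upper tail has the same bound for every $f$, and it is Lipschitz in the sup norm. One global net therefore suffices, and the Hellinger distance enters only afterwards, through (2).

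| Step | In [HZ] | Here |
|---|---|---|
| Dependence | Cited Brascamp–Lieb theorem | One Itô computation |
| Discretization | Cited entropy lemma and three further approximation estimates | One power series, sup norm only |
| Maximal inequality | Bernstein bound, local nets, dyadic unions over radius and support, removal of a smooth cutoff | Take $s$ small |
| Hellinger rate | Maximal inequality and peeling | Take $s=1/2$ |
| Wasserstein rate | Truncation of $G_0$, deconvolution kernel, Plancherel, two cited results | Fourier inversion and Cauchy–Schwarz |

**Credit.** The idea of decoupling the likelihood at cost $\kappa$ is Han and Zhang's. Lemma 1 is their form of the Gaussian Brascamp–Lieb inequality of [CDP]. Our proof of it is the heat-flow argument of [CLL, BC] in martingale form; see also [Le]. Covering mixtures through moments goes back to [GV, Z09, DWYZ]. I have not seen the positivity argument of Lemma 2, which handles all priors and all variances at once. The exponent $1/2$ is a classical device in likelihood theory; see [WS]. The smoothing in Lemma 4 follows Nguyen [N], as does [HZ].

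## 2. Two lemmas

In Sections 2 and 3, $C$ denotes constants depending only on $M$. We fix $B\ge\max(2,\sqrt{\log n_*})$ and $y>0$, and put

$$K=3MB^2,\qquad q_{G,j}(x)=\int e^{-(x-u)^2/(2\sigma_j^2)}\,G(du)\in(0,1].$$

Thus $\ell_{G,j}=\log(q_{G,j}/q_{G_0,j})$.

**Lemma 1.** *For all bounded Borel $f$, we have $\mathbb Ee^{\Psi(f)/\kappa}\le1$.*

*Proof.* Let $g_j=e^{f_j}/\mathbb Ee^{f_j(U_j)}$. Realize $U$ as $X(1)$, where $X(t)=\beta+W(t)$ and $W$ is a Brownian motion with covariance $\Sigma$, independent of $\beta$. For $t<1$ and $Z\sim N(0,1)$, put

$$u_j(t,x)=\mathbb Eg_j\big(x+\sigma_j\sqrt{1-t}\,Z\big),\qquad Y_t=\prod_ju_j(t,X_j(t))^{1/\kappa}.$$

Each $u_j$ is smooth and positive, and $\partial_tu_j+\frac12\sigma_j^2\partial_x^2u_j=0$. Let $v_j=(\partial_x\log u_j)(t,X_j(t))$. Itô's formula gives $d\log u_j(t,X_j(t))=v_j\,dW_j-\frac12\sigma_j^2v_j^2\,dt$, and hence

$$\frac{dY_t}{Y_t}=\frac{v^\top dW}{\kappa}+\frac1{2\kappa^2}\Big(v^\top\Sigma v-\kappa\sum_j\sigma_j^2v_j^2\Big)dt.$$

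The drift is nonpositive by (1), so the bounded process $Y$ is a supermartingale.

Now $u_j(t,X_j(t))$ is the conditional expectation of $g_j(U_j)$ given the path of $X$ up to time $t$. By martingale convergence, $Y_t\to e^{\Psi(f)/\kappa}$ almost surely as $t\uparrow1$. Independence of the $\beta_j$ and Jensen's inequality give

$$\mathbb Ee^{\Psi(f)/\kappa}\le\mathbb EY_0\le\prod_j\big(\mathbb Eu_j(0,\beta_j)\big)^{1/\kappa}=1.\qquad\square$$

**Lemma 2.** *There is a set $\mathcal N$ of at most $e^{CB^4}$ priors with the following property. For every prior $G$, some $H\in\mathcal N$ satisfies $|q_{G,j}-q_{H,j}|\le e^{-3K}$ on $[-B,B]$ for all $j$.*

*Proof.* For each integer $k\ge0$, the function $|u|^ke^{-Mu^2/2}$ is largest at $\rho_k=\sqrt{k/M}$. Let $\psi_k$ be the multiple of $u^ke^{-Mu^2/2}$ with $\psi_k(\rho_k)=1$. Then $|\psi_k|\le1$, so $m_k(G):=\int\psi_k\,dG\in[-1,1]$.

Let $a=1/(2\sigma_j^2)\in[1/(2M),M/2]$. Expanding the third factor below in powers of $u$ gives

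$$e^{-a(x-u)^2}=e^{-ax^2}\,e^{-Mu^2/2}\,e^{2axu+(M/2-a)u^2}=\sum_{k\ge0}b_k(x)\psi_k(u),$$

where $|b_k(x)|=b_k(|x|)$. Evaluate this identity at $(|x|,\rho_k)$. All terms are then nonnegative, so the $k$th term is at most the sum. For $|x|\le B$ this gives

$$|b_k(x)|\le e^{-a(\rho_k-|x|)^2}\le e^{ax^2-a\rho_k^2/2}\le e^{K-k/(4M^2)}.$$

We may therefore integrate termwise: $q_{G,j}(x)=\sum_kb_k(x)m_k(G)$.

Call $G$ and $H$ equivalent if $\lfloor e^Nm_k(G)\rfloor=\lfloor e^Nm_k(H)\rfloor$ for all $k<N$. There are at most $(2e^N+2)^N$ classes, and they do not depend on $j$. For equivalent $G,H$ and $|x|\le B$,

$$|q_{G,j}(x)-q_{H,j}(x)|\le e^{-N}\sum_{k<N}|b_k(x)|+2\sum_{k\ge N}|b_k(x)|\le Ce^{K-N/(4M^2)}.$$

This is at most $e^{-3K}$ for some integer $N\le CB^2$. Take one prior from each class. $\square$

## 3. The main inequality and the proof of Theorem B

If $G([-B,B])\ge\frac12$, then for all $x$,

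$$1\ge q_{G,j}(x)\ge\tfrac12e^{-M(|x|+B)^2/2}\ge e^{-3M\max(x^2,B^2)}.\tag{3}$$

For every prior $G$, define $f_G=(f_{G,1},\dots,f_{G,n})$ by

$$f_{G,j}=\max(\ell_{G,j},-K)\,\mathbf 1_{[-B,B]}.$$

**Proposition 3.** *Suppose $G_0([-B,B])\ge\frac12$. With probability at least $1-e^{-y}$,*

$$\Psi(sf_G)\le Cn\varepsilon^2\qquad\text{for all priors }G\text{ and all }s\in[-1,1].\tag{4}$$

*Proof.* By (3), $q_{G_0,j}\ge e^{-K}$ on $[-B,B]$, so $|f_{G,j}|\le K$.

Given $(G,s)$, choose $H\in\mathcal N$ as in Lemma 2, and $s'\in e^{-K}\mathbb Z\cap[-1,1]$ with $|s-s'|\le e^{-K}$. The map $z\mapsto\log\max(z,e^{-K})$ is $e^K$-Lipschitz, so $|f_{G,j}-f_{H,j}|\le e^{2K}e^{-3K}$. Since $K\ge12$ and $K\ge3\log n_*$,

$$|sf_{G,j}-s'f_{H,j}|\le(K+1)e^{-K}\le e^{-K/2}\le1/n_*.$$

Each of the $2n$ terms in $\Psi$ therefore changes by at most $1/n_*$, and $\Psi(sf_G)\le\Psi(s'f_H)+2\kappa$.

There are $J\le e^{CB^4}$ pairs $(H,s')$. By Lemma 1 and Markov's inequality, each satisfies $\Psi(s'f_H)\le\kappa(\log J+y)$ except with probability $e^{-y}/J$. A union bound gives (4), because $n\varepsilon^2=\kappa(B^4+y)$. $\square$

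**Proof of Theorem B.** We may assume $\tau<1$. By symmetry of the noise,

$$\mathbb P(|\beta_1|>B)\le2\,\mathbb P(|U_1|>B)\le2\tau/B^2\le\tfrac12,$$

so Proposition 3 applies. Also $\sum_j\mathbb P(|U_j|>B)\le\tau$. Hence, with probability at least $1-e^{-y}-\tau$, both (4) and $\max_j|U_j|\le B$ hold. Work on this event. Abbreviate $h=h(G)$, $\ell_j=\ell_{G,j}(U_j)$ and $f_j=f_{G,j}(U_j)$.

*(a) Take $s=1/2$.* For every value of $U_j$,

$$e^{f_j/2}\le e^{\ell_j/2}+e^{-K/2}+\mathbf 1_{\{|U_j|>B\}}.$$

By (2) and $\log z\le z-1$, it follows that $\sum_j\log\mathbb Ee^{f_j/2}\le-nh^2+\kappa+1$. On our event $\ell_j\le f_j$, so

$$\tfrac12S(G)+nh^2-\kappa-1\le\Psi(f_G/2)\le Cn\varepsilon^2.$$

This proves (a), since $1\le\kappa\le n\varepsilon^2$.

*(b) Take $s$ small.* Now (3) applies to both $G$ and $G_0$. Thus $f_j=\ell_j$ when $|U_j|\le B$, and $|\ell_j|\le3MU_j^2$ otherwise. On our event, $S(G)-\mathbb ES(G)$ therefore differs from $\sum_j(f_j-\mathbb Ef_j)$ by at most $3M\tau\le3M$.

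For all real $z$ we have $|e^{z/2}-1|\ge1-e^{-|z|/2}\ge|z|/(2+|z|)$. With (2), this gives

$$\sum_j\mathbb Ef_j^2\le2(K+2)^2nh^2.$$

Let $|s|\le1/K$. Since $e^z\le1+z+z^2$ for $|z|\le1$, we have $\log\mathbb Ee^{sf_j}\le s\,\mathbb Ef_j+s^2\,\mathbb Ef_j^2$. So (4) yields

$$s\sum_j(f_j-\mathbb Ef_j)\le Cn\big(\varepsilon^2+s^2K^2h^2\big).$$

Taking $s=\pm\varepsilon/\big(K(h+\varepsilon)\big)$ gives $|\sum_j(f_j-\mathbb Ef_j)|\le CKn\varepsilon(h+\varepsilon)$, which proves (b). $\square$

## 4. From Hellinger to Wasserstein

**Lemma 4.** *Let $p,R\ge1$ and $0<\eta\le\frac12$. Suppose that the absolute moments of order $2p+2$ of $G$ and $G_0$ are at most $R^{2p+2}$, and that $d_H(\varphi_{G;M},\varphi_{G_0;M})\le\eta$. Then*

$$W_p(G,G_0)\le C_{p,M}\big(\log^{-1/2}(1/\eta)+R^2\eta^{1/(8p)}\big).$$

*Proof.* Fix an even integer $m>2p+3$, and let $V$ have density proportional to $(\sin(x/m)/x)^m$. Then $\mathbb E|V|^{2p+2}<\infty$. The characteristic function of $V$ is a multiple of the $m$-fold convolution of $\mathbf 1_{[-1/m,1/m]}$, so it vanishes outside $[-1,1]$.

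Put $T=M^{-1}\sqrt{\log(1/\eta)}$. Let $g$ and $g_0$ be the densities obtained by convolving $G$ and $G_0$ with the law of $V/T$. Each convolution moves the measure by at most $C_p/T$ in $W_p$, so it remains to bound $W_p(g,g_0)$.

The characteristic functions $\chi,\chi_0$ of $G,G_0$ satisfy

$$e^{-M^2\omega^2/2}|\chi(\omega)-\chi_0(\omega)|\le\|\varphi_{G;M}-\varphi_{G_0;M}\|_1\le2\sqrt2\,\eta.$$

By Fourier inversion,

$$\|g-g_0\|_\infty\le\frac1{2\pi}\int_{-T}^T|\chi-\chi_0|\le T\eta\,e^{M^2T^2/2}=T\eta^{1/2}\le\eta^{1/4}.$$

Hence $|g-g_0|\le\eta^{1/8}\sqrt{g+g_0}$. Couple $g$ and $g_0$ by leaving the common mass $\min(g,g_0)$ in place, and use $|x-x'|^p\le2^p(|x|^p+|x'|^p)$ on the rest. By Cauchy–Schwarz,

$$W_p(g,g_0)^p\le2^p\!\int|x|^p|g-g_0|\le2^p\eta^{1/8}\Big(\pi\!\int(1+x^2)|x|^{2p}(g+g_0)\Big)^{1/2}\le C_{p,M}R^{p+1}\eta^{1/8}.$$

The last step uses $1/T\le M/\sqrt{\log2}$. Take $p$th roots. $\square$

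## 5. Proof of Theorem A

It remains to choose constants. Taking $c_1\ge8^D$ makes the claim vacuous for $n<8$, so assume $n\ge8$. With $\gamma=\max(1/2,1/\alpha)$, we have $\log n\ge2$ and $L_n\le2(\log n)^\gamma$.

We have $\mathbb EU_j^4\le C_{\alpha,M}$ and

$$\mathbb P(|U_j|>B)\le Me^{-(B/2M)^\alpha}+2e^{-B^2/(8M)},$$

where the first term is absent if $\alpha=\infty$ and $B>2M$. By Cauchy–Schwarz, for all $c\ge c(\alpha,M,D)$ and all real $m\ge8$,

$$\mathbb E\big[U_j^2;\,|U_j|>cL_m\big]\le m^{-D-1}.\tag{5}$$

Apply Theorem B with $B=c_1L_n$ and $y=D\log n$. For large $c_1$, the failure probability is at most $2n^{-D}$ by (5), and $\varepsilon\le2B^2n_*^{-1/2}$. Moreover, for any fixed $C$,

$$CB^6\le C(2c_1)^6(\log n)^{6\gamma}\le(\log n)^{c_1}\tag{6}$$

once $c_1$ is so large that $2^{c_1-6\gamma}\ge C(2c_1)^6$.

**(i)** Here $r\ge n_*^{-1/2}$, so $h(G)+\varepsilon\le3B^2r$. Theorem B(b) gives

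$$n^{-1/2}|S(G)-\mathbb ES(G)|\le CB^6\sqrt\kappa\,r.$$

Now use (6).

**(ii)** Since $S(\hat G)\ge-n\delta$, Theorem B(a) gives $h(\hat G)^2\le\delta/2+CB^4/n_*$. By (6),

$$h(\hat G)\le\eta:=(n_*^{-1/2}+\delta^{1/2})(\log n)^{c_1}.$$

Thus $h(\hat G)\le\Delta$ for any $c_2\ge c_1$.

By Cauchy–Schwarz, convolving two densities $f,g$ with the same Gaussian cannot decrease $\int\sqrt{fg}$. Since $\sigma_j\le M$, it follows that $d_H(\varphi_{\hat G;M},\varphi_{G_0;M})\le\min_jh_j(\hat G)\le h(\hat G)$.

**(iii)** Here constants may depend on $p,c_0,\alpha,M$. Lemma 4 applies with $R=CL_n$ and $\eta\le\Delta\le\frac12$. It gives

$$W_p(\hat G,G_0)\le C\big(\log^{-1/2}(1/\Delta)+(\log n)^{2\gamma}\eta^{1/(8p)}\big).\tag{7}$$

Take $c_2=c_1+16p\gamma$. The last term then equals $\Delta^{1/(8p)}$, which is at most $C\log^{-1/2}(1/\Delta)$. $\square$

## 6. Two complements

Neither is needed for the proof above.

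### The exponent in (iii) must depend on $p$

Let $G_0$ be the point mass at $0$, and let $\Sigma=I$, $\alpha=\infty$ and $c_0=2$. Fix any $c_2$ and put $\delta=(\log n)^{-2c_2}/16$, so that $\Delta\to1/4$.

There is an exact maximizer $\tilde G$ supported in $[\min_jU_j,\max_jU_j]$ [Li]. With probability tending to one, this interval lies in $[-2L_n,2L_n]$. Let $\hat G$ be $e^{-\delta}\tilde G$ plus an atom of mass $1-e^{-\delta}$ at $2L_n$. Then $\hat G$ is a $\delta$-near maximizer with the required support. However,

$$W_p(\hat G,G_0)\ge2L_n(1-e^{-\delta})^{1/p}\asymp(\log n)^{1/2-2c_2/p}.$$

For $p>4c_2$ this tends to infinity, while the bound in (iii) stays bounded.

The failure is confined to very slow rates. If $\Delta\le(\log n)^{-32p\gamma}$, the last term of (7) is at most $\Delta^{1/(16p)}$. In that range, (iii) holds with $c_2=c_1$, independent of $p$.

### A rate in terms of $n_*$ alone

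**Theorem C.** *Let $G_0\in\mathscr G(M,\alpha)$, $n_*\ge8$ and $y>0$. With probability at least $1-e^{-y}$, every $\delta$-near maximizer satisfies*

$$h(\hat G)^2\le\frac\delta2+C_{\alpha,M}\,\frac{L_{n_*}^4+y}{n_*}.$$

In particular, the exact maximizer is consistent whenever $n_*\to\infty$, however slowly. For $\alpha\ge2$ its rate is $(\log n_*)/\sqrt{n_*}$, which is the classical rate of [Z09] with $n_*$ in place of $n$.

*Proof.* By (5) with $D=1$, choose $B=cL_{n_*}$, $c\ge2$, so that $\mathbb E[U_j^2;|U_j|>B]\le n_*^{-2}$ for all $j$. As before, $G_0([-B,B])\ge\frac12$. Define

$$w_j(x)=-\tfrac12\log q_{G_0,j}(x)\,\mathbf 1_{\{|x|>B\}}\ge0.$$

Then $\ell_{G,j}/2\le f_{G,j}/2+w_j$ on all of $\mathbb R$, for every $G$. By Cauchy–Schwarz,

$$\mathbb E\big[e^{w_j(U_j)};|U_j|>B\big]\le C\int_{|x|>B}\sqrt{\varphi_{G_0;\sigma_j}}\le C\,\mathbb E\big[U_j^2;|U_j|>B\big]^{1/2}\le\frac C{n_*}.$$

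Lemma 1 extends to $f+w$ for bounded $f$, by truncating $w$ and using Fatou's lemma. Since $w$ does not depend on $G$, the proof of Proposition 3 applies unchanged to $\Psi(sf_G+w)$. So, with probability at least $1-e^{-y}$, we have $\Psi(f_G/2+w)\le Cn\varepsilon^2$ for all $G$.

As in the proof of Theorem B(a),

$$\mathbb E\exp\big(\tfrac12f_{G,j}(U_j)+w_j(U_j)\big)\le1-h_j(G)^2+C/n_*.$$

Hence $\frac12S(G)+nh(G)^2\le Cn\varepsilon^2$ for all $G$. Take $G=\hat G$. $\square$

## References

- [BC] F. Barthe and D. Cordero-Erausquin, Inverse Brascamp–Lieb inequalities along the heat equation, *Lecture Notes in Math.* 1850 (2004), 65–71.
- [CDI] J. Chen, N. Deb and N. Ignatiadis, Normal approximations in nonparametric empirical Bayes, arXiv:2605.31599.
- [CDP] W.-K. Chen, N. Dafnis and G. Paouris, Improved Hölder and reverse Hölder inequalities for Gaussian random vectors, *Adv. Math.* 280 (2015), 643–689.
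- [CLL] E. Carlen, E. Lieb and M. Loss, A sharp analog of Young's inequality on $S^N$ and related entropy inequalities, *J. Geom. Anal.* 14 (2004), 487–520.
- [CW] J. Chen and Y. Wu, Sharp regret–Hellinger bounds and optimal rates for Gaussian empirical Bayes via polynomial approximation, arXiv:2605.02070.
- [DWYZ] N. Doss, Y. Wu, P. Yang and H. Zhou, Optimal estimation of high-dimensional location Gaussian mixtures, arXiv:2002.05818.
- [GGMT] S. Ghosh, A. Guntuboyina, S. Mukherjee and H.-S. Tran, Gaussian mixtures and non-parametric likelihoods through the lens of statistical mechanics, arXiv:2603.23196.
- [GV] S. Ghosal and A. van der Vaart, Entropies and rates of convergence for maximum likelihood and Bayes estimation for mixtures of normal densities, *Ann. Statist.* 29 (2001), 1233–1263.
- [HM] S. Hundrieser and T. Manole, Minimax optimality of the NPMLE for Gaussian mixtures in Hellinger distance, arXiv:2610.30109.
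- [HZ] Q. Han and C.-H. Zhang, Empirical Bayes for correlated Gaussian sequence model, arXiv:2607.03596.
- [J] W. Jiang, On general maximum likelihood empirical Bayes estimation of heteroscedastic IID normal means, *Electron. J. Stat.* 14 (2020), 2272–2297.
- [Le] J. Lehec, Short probabilistic proof of the Brascamp–Lieb and Barthe theorems, arXiv:1302.2066.
- [Li] B. Lindsay, The geometry of mixture likelihoods: a general theory, *Ann. Statist.* 11 (1983), 86–94.
- [N] X. Nguyen, Convergence of latent mixing measures in finite and infinite mixture models, *Ann. Statist.* 41 (2013), 370–400.
- [WS] W. H. Wong and X. Shen, Probability inequalities for likelihood ratios and convergence rates of sieve MLEs, *Ann. Statist.* 23 (1995), 339–362.
- [Z09] C.-H. Zhang, Generalized maximum likelihood estimation of normal mixture densities, *Statist. Sinica* 19 (2009), 1297–1318.
- [Z26] C.-H. Zhang, Empirical Bayes for dependent data, preprint, 2026 (cited through [HZ]).
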